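\documentclass[letterpaper]{article}
\usepackage[hscale=0.7,scale=0.75]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\cwv}{\mathit{cwv}}
\newcommand{\wv}{\mathit{wv}}
\newcommand{\eneg}{\mathbf{not}\,}
\newcommand{\K}{\mathbb{K}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}}

\title{Exact Projections of Epistemic Logic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hecher, Morak, and Woltran showed that world view existence for epistemic logic
programs (ELPs) is decidable in linear time when the incidence graph has bounded
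treewidth. Their proof rests on an encoding in monadic second-order logic and on
Courcelle's theorem. We give a short proof that needs neither. Answer sets,
candidate world views, and world views all arise from one operation, which
prescribes the exact set of values that the solutions of a constraint problem
take at each atom. On a tree, this operation is a single subset construction.
Applying it twice decides world view existence in linear time, with a
triple-exponential dependence on the incidence treewidth. The same construction
solves formula evaluation.
\end{abstract}

\section{Introduction}

Epistemic logic programs (ELPs)~\cite{Gelfond91} extend Answer Set Programming
(ASP) by letting a rule ask what holds in all answer sets of the program. Their
solutions are called world views. Under the semantics of Shen and
Eiter~\cite{ShenE16}, which we use in the formulation of Morak~\cite{Morak19},
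deciding whether a world view exists is $\Sigma^P_3$-complete.

Hecher, Morak, and Woltran~\cite[Theorem~5]{HMW20} proved that this problem is
solvable in time $f(k)\cdot|\Pi|$ for programs $\Pi$ of incidence treewidth at
most $k$, and extended the result to formula
evaluation~\cite[Theorem~6]{HMW20}.\footnote{Statement numbers refer to the arXiv
version of~\cite{HMW20}.} Building on Gottlob, Pichler, and Wei~\cite{GPW10},
they express the semantics in monadic second-order logic (MSO) and leave the
algorithm to Courcelle's theorem~\cite{Courcelle90}. To obtain an explicit,
triple-exponential function $f$, they design a separate dynamic program for the
more restrictive primal treewidth. Each row of its tables holds three families
of witnesses, and each witness has its own set of counterwitnesses.

Later work on ELPs and treewidth covers counting~\cite{BHW21}, syntactic
fragments~\cite{FH23}, and non-ground programs~\cite{EFHW24}. General tools with
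explicit running times are also available, namely algorithms for quantified
Boolean formulas~\cite{Chen04,LMM18,CM18} and a fine-grained form of Courcelle's
theorem~\cite{LPSXZ26}. Using such a tool takes two arguments, one for the
encoding and one for the tool itself.

In this paper, we work with the semantics directly. A set $M$ is an answer set
iff the models of its reduct inside $M$ take, at each atom $a$, exactly the value
that $M$ gives to $a$. A set $I$ of literals is a candidate world view iff the
answer sets of its reduct take, at each atom $a$, exactly the values that $I$
allows for $a$. Minimality of world views is a third condition of this form. We
call the common operation \emph{exact projection}. One lemma about it replaces
the MSO encoding, Courcelle's theorem, and the bookkeeping of witnesses.

The techniques inside that lemma are classical. Its subset construction comes
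from tree automata~\cite{TW68}. Capelli and Mengel~\cite{CM18}, whose method is
the closest to ours, apply such a construction to bounded-width circuits once per
quantifier block. Passing sets in both directions along a tree is the familiar
way to find the values that extend to a solution~\cite{Yannakakis81,Freuder82},
and is also used for node-selecting queries~\cite{Koch03}. The pointers in our
encoding are a standard device in locally checkable proofs~\cite{GS16}. What we
add is the description of all layers of the ELP semantics by one operation, and
the proof that results from it.

\medskip\noindent\textbf{Contributions.}
\begin{itemize}
\item We prove the linear-time theorem of~\cite{HMW20} from two elementary
  lemmas. The only outside result used is an algorithm that finds a tree
  decomposition.
\item The proof yields the triple-exponential bound directly for incidence
  treewidth. The bound of~\cite{HMW20} for primal treewidth is a special case.
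\item The same two lemmas give the linear-time theorem for formula evaluation.
\end{itemize}

\section{Preliminaries}

We write $\exp_1(x)=2^x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$. Running times refer
to the usual random access machine.

\runin{Answer Set Programming (ASP).}
A \emph{logic program} $P$ over a finite set $\calA$ of atoms consists of rules
$a_1\vee\dots\vee a_l\leftarrow B$. The body $B$ is a conjunction of atoms, which
form the \emph{positive body}, and of \emph{negated elements} $\neg a$ or
$\neg\neg a$. We identify an interpretation $M\subseteq\calA$ with its
characteristic map $\calA\to\{0,1\}$, and define models classically. The
\emph{GL-reduct} $P^M$ drops every rule with a negated element that is false in
$M$, and erases the negated elements of the other rules. A model $M$ of $P$ is an
\emph{answer set} if no proper subset of $M$ is a model of $P^M$. Since
$M\models P$ iff $M\models P^M$, the set $\AS(P)$ of answer sets satisfies
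\begin{equation}\label{eq:as}
  M\in\AS(P)\quad\text{iff}\quad \{N\subseteq M \mid N\models P^M\}=\{M\}.
\end{equation}

\runin{Epistemic Logic Programs.}
In an \emph{ELP} $\Pi=(\calA,\calR)$, the bodies of the rules in $\calR$ may also
contain elements $\eneg\ell$ and $\neg\eneg\ell$, where $\ell$ is a literal $a$
or $\neg a$. The size $|\Pi|$ counts atoms, rules, and occurrences of atoms in
rules. A \emph{candidate world interpretation (CWI)} is a consistent set $I$ of
literals over $\calA$. The \emph{epistemic reduct} $\Pi^I$ is the logic program
in which each $\eneg\ell$ has become $\neg\ell$ if $\ell\in I$, and $\top$ if
$\ell\notin I$. Here $\neg\neg\neg a$ is read as $\neg a$, while $\top$ and
$\neg\top$ count as negated elements that are always true and always false,
respectively.

A CWI $I$ is a \emph{candidate world view (CWV)} if $\AS(\Pi^I)\neq\emptyset$ and
$I$ consists of exactly the literals that hold in all members of $\AS(\Pi^I)$. A
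\emph{world view (WV)} is a subset-minimal CWV. We denote the sets of CWVs and
WVs by $\cwv(\Pi)$ and $\wv(\Pi)$; one is empty iff the other is. A WV $I$
\emph{cautiously entails} a propositional formula $\varphi$ if all members of
$\AS(\Pi^I)$ satisfy $\varphi$.

We also view a CWI $I$ as a map from $\calA$ to $\K=\{\{1\},\{0\},\{0,1\}\}$
that lists the truth values allowed for each atom. Thus $I(a)=\{1\}$ if $a\in I$,
$I(a)=\{0\}$ if $\neg a\in I$, and $I(a)=\{0,1\}$ otherwise. Note that
$J\subseteq I$ iff $I(a)\subseteq J(a)$ for all $a$. For $\calA\neq\emptyset$,
the definition of a CWV becomes
\begin{equation}\label{eq:cwv}
  I\in\cwv(\Pi)\quad\text{iff}\quad
  \{M(a)\mid M\in\AS(\Pi^I)\}=I(a)\ \text{ for all } a\in\calA .
\end{equation}
The right-hand side forces an answer set to exist, because $I(a)$ is never empty.

\runin{Tree Decompositions and Treewidth.}
A \emph{tree decomposition (TD)} of a graph is a tree $T$ with a \emph{bag}
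$\chi(t)$ of vertices at each node $t$. Every edge must lie within some bag, and
the nodes whose bags contain a given vertex must form a nonempty subtree
(\emph{connectedness}). The \emph{width} is $\max_t|\chi(t)|-1$, and the
\emph{treewidth} is the least width of a TD. The \emph{incidence graph} of $\Pi$
has the vertex set $\calA\cup\calR$ and joins each rule to the atoms occurring in
it. The \emph{primal graph} has the vertex set $\calA$ and joins atoms that share
a rule.

\begin{proposition}[\cite{Korhonen21}]\label{prop:td}
Given $k$ and an $n$-vertex graph of treewidth at most $k$, a TD of width at most
$2k+1$ can be computed in time $2^{O(k)}\cdot n$.
\end{proposition}

\section{Exact Projections of Tree Networks}

Throughout this section, $T$ is a tree of maximum degree at most three with node
set $\calA$, and $u\sim t$ means that $u$ and $t$ are adjacent. The alphabets $X$
and $Y$ are fixed finite sets.

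\begin{definition}
A \emph{network} over $X$ has a finite set $S_t$ of \emph{states} at each node
$t$, and each state has a \emph{label} in $X$. For each edge, a table says which
states at its two ends are \emph{compatible}. A \emph{solution} chooses one state
per node such that adjacent choices are compatible. The labels of a solution form
a map $\calA\to X$, and the network \emph{represents} the set of all maps
obtained in this way. Its \emph{width} is $\max_t|S_t|$.
\end{definition}

Whether a network of width $w$ represents a nonempty set can be decided in time
$O(w^2|\calA|)$. Repeatedly delete a leaf, after discarding those states of its
neighbor that have no compatible state at the leaf. This preserves solvability,
and a single node has a solution iff it has a state.

We identify a map $\calA\to X\times Y$ with a pair $(x,y)$ of maps. For a set $F$
of such pairs and a function $g\colon X\to 2^Y$, the \emph{exact projection} of
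$F$ is
\[
  \pi_g(F)=\bigl\{x\in X^{\calA}\ \big|\
  \{y(t)\mid (x,y)\in F\}=g(x(t))\text{ for all }t\in\calA\bigr\}.
\]

\begin{lemma}\label{lem:proj}
From a network of width $w$ for $F$, a network of width $2^{O(w)}$ for $\pi_g(F)$
can be computed in time $2^{O(w)}\cdot|\calA|$.
\end{lemma}

\begin{proof}
For $\xi\in X$, let $S_t^\xi$ be the set of states at $t$ whose label has first
component $\xi$. Fix $x\in X^\calA$. An \emph{$x$-solution} of a subtree is a
solution of the network on that subtree which uses a state from $S_t^{x(t)}$ at
each of its nodes $t$. For $u\sim t$, let $T_{ut}$ be the component containing
$u$ after the edge $ut$ is deleted. Let $D_{ut}$ be the set of states at $t$ that
are compatible with the state at $u$ in some $x$-solution of $T_{ut}$.

Once the state at a node is chosen, the branches at that node can be completed
independently. Hence
\begin{equation}\label{eq:msg}
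  D_{ut}=\Bigl\{s\in S_t\ \Big|\ s\text{ is compatible with some state in }
  S_u^{x(u)}\cap\bigcap_{v\sim u,\ v\neq t}D_{vu}\Bigr\},
\end{equation}
where an intersection over no sets imposes no restriction. For the same reason,
the states that the $x$-solutions of $T$ use at $t$ form the set
\begin{equation}\label{eq:used}
  S_t^{x(t)}\cap\bigcap_{u\sim t}D_{ut}.
\end{equation}
The equations~\eqref{eq:msg} determine all sets $D_{ut}$ \emph{uniquely}, by
induction on the size of $T_{ut}$. So the new network can guess these sets and
check the equations.

A new state at $t$ consists of a letter $x(t)\in X$, which is its label, and a
subset $D_{ut}\subseteq S_t$ for each neighbor $u$. We admit this state only if
the second components of the labels of the states in~\eqref{eq:used} form exactly
the set $g(x(t))$. New states at adjacent nodes $u$ and $t$ are compatible if
they satisfy~\eqref{eq:msg} for both $D_{ut}$ and $D_{tu}$. These two equations
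mention only data stored at $u$ and $t$.

In a new solution with labels $x$, the guessed sets satisfy all
equations~\eqref{eq:msg}, so they are the true sets for $x$. By~\eqref{eq:used},
admission at $t$ then says that $\{y(t)\mid(x,y)\in F\}=g(x(t))$. Thus
$x\in\pi_g(F)$. Conversely, if $x\in\pi_g(F)$, then $x$ and its true sets form a
new solution. There are at most $|X|\cdot 2^{3w}$ new states per node, and each
test takes time polynomial in $w$.
\end{proof}

\section{A Network Encoding for ELPs}\label{sec:encoding}

Let $\Pi=(\calA,\calR)$ be an ELP of size $n$ whose incidence graph has treewidth
at most $k$, where $k\geq1$. We first arrange for the nodes of a TD to be the
atoms. Take the TD given by Proposition~\ref{prop:td}. For each atom $a$, attach
a new leaf with bag $\{a\}$ to a node whose bag contains $a$, and name this
leaf~$a$. Replace each node of degree greater than three by a path of copies that
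share out its neighbors. Finally, regard each node not yet named as a fresh atom
that occurs in no rule, and add this atom to the bag of that node.

A fresh atom is false in every answer set of every reduct. The last step
therefore adds the same negative literals to all CWVs, and affects neither
minimality nor entailment. So, after time $2^{O(k)}n$, we may assume that we have
a TD $(T,\chi)$ of maximum degree at most three and with node set $\calA$, where
$t\in\chi(t)$ and $|\chi(t)|\leq 2k+3$ for all $t$, and $|\calA|\leq 2^{O(k)}n$.
All networks below use this tree.

We regard a CWI $I$ and two interpretations $M,N$ as a single map $z$, with
$z(a)=(I(a),M(a),N(a))$.

\begin{lemma}\label{lem:base}
A network of width $2^{O(k)}$ for
$F_0=\{(I,M,N)\mid N\subseteq M,\ N\models(\Pi^I)^M\}$ can be computed in time
$2^{O(k)}\cdot n$.
\end{lemma}

\begin{proof}
Say that an occurrence of an atom $a$ in a rule $r$ \emph{settles} $r$ if
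\begin{itemize}
\item it is in the head and $N(a)=1$; or
\item it is in the positive body and $N(a)=0$; or
\item it is in another body element, and the form that this element takes in
  $\Pi^I$ is false in $M$.
\end{itemize}
By the definitions of the two reducts, $N\models(\Pi^I)^M$ iff every rule is
settled by one of its occurrences. Whether an occurrence of $a$ settles its rule
depends only on $z(a)$. Assign each occurrence of $a$ in $r$ to one node whose
bag contains both $a$ and $r$.\footnote{This takes linear time. Root $T$, and
record for each vertex the topmost node whose bag contains it. By connectedness,
the lower of the nodes recorded for $a$ and for $r$ has both in its bag.}

A state at $t$ gives each atom $a\in\chi(t)$ a value $z(a)$ with $N(a)\leq M(a)$.
It also gives each rule $r\in\chi(t)$ a \emph{pointer}, either to a neighbor of
$t$ whose bag contains $r$, or to $t$ itself. The latter is allowed only if,
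under the chosen values, an occurrence assigned to $t$ settles $r$. The label of
the state is $z(t)$. Adjacent states are compatible if they agree on their common
atoms and there is no rule for which they point at each other. There are nine
choices per atom and at most four per rule. So the width is at most $9^{2k+3}$,
and the tables can be listed in the time claimed.

Consider a solution. By connectedness, each atom has the same value in all its
bags, and this value is its label. For a rule $r$, start at any bag containing
$r$ and follow the pointers. This walk never turns back along an edge. Since $T$
is a finite tree, the walk reaches a node that points to itself, so $r$ is
settled. Hence the labels form a member of $F_0$.

Conversely, given $z\in F_0$, use its values in all bags. For each rule $r$, pick
a settling occurrence and let its node point to itself. Let every other node
whose bag contains $r$ point one step towards that node. These pointers are
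allowed by connectedness, and no two nodes point at each other. This is a
solution with labels $z$.
\end{proof}

Two exact projections now lead from $F_0$ to the candidate world views.

\begin{theorem}\label{thm:main}
For an ELP $\Pi$ whose incidence graph has treewidth at most $k$, world view
existence can be decided in time $\exp_3(O(k))\cdot|\Pi|$.
\end{theorem}

\begin{proof}
As $\calA\neq\emptyset$, a set of maps on $\calA$ equals $\{M\}$ iff its members
take exactly the value $M(a)$ at each atom $a$. So~\eqref{eq:as}
and~\eqref{eq:cwv} say, respectively, that
\begin{align*}
  F_1:=\{(I,M)\mid M\in\AS(\Pi^I)\}&=\pi_{g}(F_0)
     &&\text{for } g(i,b)=\{b\},\\
  \cwv(\Pi)&=\pi_{h}(F_1)
     &&\text{for } h(i)=i,
\end{align*}
where $i\in\K$ and $b\in\{0,1\}$. Take the network of Lemma~\ref{lem:base} and
apply Lemma~\ref{lem:proj} twice. This gives a network of width $\exp_2(O(k))$
for $F_1$, and then one of width $\exp_3(O(k))$ for $\cwv(\Pi)$. Test the latter
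for nonemptiness. Each step takes time at most $\exp_3(O(k))\cdot n$.
\end{proof}

This proves~\cite[Theorem~5]{HMW20}. The running time stated for the dynamic
program in~\cite[Theorem~14]{HMW20} follows as well. Here we treat heads, bodies,
and $\calR$ as sets, so that nothing is repeated.

\begin{corollary}
For an ELP $\Pi=(\calA,\calR)$ whose primal graph has treewidth at most $k$,
world view existence can be decided in time $\exp_3(O(k))\cdot|\calA|$.
\end{corollary}

\begin{proof}
Take a TD of the primal graph of width at most $k$ with at most $|\calA|$ nodes.
The atoms of a rule form a clique and hence lie in one bag. Attaching there a
leaf that holds the rule and its atoms, for every rule, shows that the incidence
treewidth is at most $k+1$. Only $2^{O(k)}$ distinct rules can be formed from one
bag, so $|\Pi|\leq 2^{O(k)}|\calA|$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Evaluating Formulas in World Views}

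For formula evaluation, the minimality of world views matters. Both minimality
and entailment are again exact projections.

\begin{theorem}\label{thm:formula}
Let $\Pi$ and $k$ be as in Theorem~\ref{thm:main}, and let $\varphi$ be a
propositional formula over $m$ atoms of $\Pi$. Whether some WV of $\Pi$
cautiously entails $\varphi$ can be decided in time
$\exp_4(O(k))\cdot\exp_2(O(m))\cdot(|\Pi|+|\varphi|)$.
\end{theorem}

\begin{proof}
In the network for $\cwv(\Pi)$, replace each state with label $j$ by copies
labeled $(i,j)$, one for each $i\in\K$ with $i\subseteq j$. The result represents
$F_2=\{(I,J)\mid J\in\cwv(\Pi),\ J\subseteq I\}$. A CWI $I$ is a WV iff
$\{J\mid (I,J)\in F_2\}=\{I\}$. Hence $\wv(\Pi)$ is the exact projection of $F_2$
for the function $i\mapsto\{i\}$, and Lemma~\ref{lem:proj} gives a network of
width $\exp_4(O(k))$ for it.

Next, let $w=\exp_2(O(k))$ be the width of the network for $F_1$. Pair each of
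its states with each assignment $\alpha$ to the $m$ atoms that falsifies
$\varphi$. If the node $t$ is one of these atoms, keep only the pairs whose label
$(i,b)$ has $b=\alpha(t)$. Require in addition that adjacent pairs carry the same
$\alpha$. The result has width at most $2^m w$ and represents
$F_3=\{(I,M)\in F_1\mid M\not\models\varphi\}$. The exact projection of $F_3$ for
the function $i\mapsto\emptyset$ is the set of all $I$ such that every member of
$\AS(\Pi^I)$ satisfies $\varphi$. By Lemma~\ref{lem:proj}, it has a network of
width $2^{O(2^m w)}\leq 2^{O(4^m+w^2)}=\exp_2(O(m))\cdot\exp_3(O(k))$.

Finally, intersect the two sets by pairing states with equal labels and checking
compatibility in both components. Test the result for nonemptiness. Listing the
assignments $\alpha$ takes time $2^{O(m)}|\varphi|$, and every other step takes
time polynomial in the widths and linear in $n$.
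\end{proof}

For each fixed $\varphi$, the running time has the form $f(k)\cdot|\Pi|$, which
gives~\cite[Theorem~6]{HMW20}. That statement does not display the dependence on
$\varphi$, but the dependence cannot be polynomial unless
$\mathrm{P}=\mathrm{NP}$. Indeed, take the fact $a\vee a'$, with a new atom $a'$,
for each atom $a$ of $\varphi$. The incidence graph of this program is a forest,
and its only WV cautiously entails $\varphi$ iff $\varphi$ is a tautology.

\section{Conclusions}

The tractability of ELPs of bounded treewidth follows from two facts. Models of
reducts are described by a small network on the decomposition tree, and such
networks are closed under exact projection. Each layer of the semantics costs one
exponential. The resulting tower heights are those already known for primal
treewidth~\cite{HMW20,EFHW24}. For world view existence, the third exponential is
unavoidable under the exponential time hypothesis; see~\cite{FHP20}
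and~\cite[Proposition~15]{HMW20}.

The reducts enter the proof only through Lemma~\ref{lem:base}, which needs that
the effect of an occurrence of $a$ is determined by $I(a)$, $M(a)$, and $N(a)$.
The argument therefore applies to every epistemic reduct with this property,
including Gelfond's original one~\cite{Gelfond91}, which replaces epistemic
literals by truth constants.

\begin{thebibliography}{99}
\small

\bibitem{BHW21}
V.~Besin, M.~Hecher, and S.~Woltran.
Utilizing treewidth for quantitative reasoning on epistemic logic programs.
\emph{TPLP}, 21(5), 2021. arXiv:2108.03022.

\bibitem{CM18}
F.~Capelli and S.~Mengel.
Knowledge compilation, width and quantification.
arXiv:1807.04263, 2018.

\bibitem{Chen04}
H.~Chen.
Quantified constraint satisfaction and bounded treewidth.
In \emph{Proc.\ ECAI}, 2004.

\bibitem{Courcelle90}
B.~Courcelle.
The monadic second-order logic of graphs. I. Recognizable sets of finite graphs.
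\emph{Inf.\ Comput.}, 85(1):12--75, 1990.

\bibitem{EFHW24}
T.~Eiter, J.~K. Fichte, M.~Hecher, and S.~Woltran.
Epistemic logic programs: Non-ground and counting complexity.
In \emph{Proc.\ IJCAI}, 2024. arXiv:2503.04731.

\bibitem{FH23}
J.~Fandinno and M.~Hecher.
Treewidth-aware complexity for evaluating epistemic logic programs.
In \emph{Proc.\ IJCAI}, 2023.

\bibitem{FHP20}
J.~K. Fichte, M.~Hecher, and A.~Pfandler.
Lower bounds for QBFs of bounded treewidth.
In \emph{Proc.\ LICS}, 2020. arXiv:1910.01047.

\bibitem{Freuder82}
E.~C. Freuder.
A sufficient condition for backtrack-free search.
\emph{J.~ACM}, 29(1):24--32, 1982.

\bibitem{Gelfond91}
M.~Gelfond.
Strong introspection.
In \emph{Proc.\ AAAI}, pages 386--391, 1991.

\bibitem{GS16}
M.~G\"o\"os and J.~Suomela.
Locally checkable proofs in distributed computing.
\emph{Theory Comput.}, 12, 2016.

\bibitem{GPW10}
G.~Gottlob, R.~Pichler, and F.~Wei.
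Bounded treewidth as a key to tractability of knowledge representation and
reasoning.
\emph{Artif.\ Intell.}, 174(1):105--132, 2010.

\bibitem{HMW20}
M.~Hecher, M.~Morak, and S.~Woltran.
Structural decompositions of epistemic logic programs.
In \emph{Proc.\ AAAI}, 2020. arXiv:2001.04219.

\bibitem{Koch03}
C.~Koch.
Efficient processing of expressive node-selecting queries on XML data in
secondary storage: A tree automata-based approach.
In \emph{Proc.\ VLDB}, 2003.

\bibitem{Korhonen21}
T.~Korhonen.
A single-exponential time 2-approximation algorithm for treewidth.
In \emph{Proc.\ FOCS}, 2021. arXiv:2104.07463.

\bibitem{LMM18}
M.~Lampis, S.~Mengel, and V.~Mitsou.
QBF as an alternative to Courcelle's theorem.
In \emph{Proc.\ SAT}, pages 235--252, 2018.

\bibitem{LPSXZ26}
D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
Fine-grained bounds for Courcelle's theorem.
arXiv:2607.02033, 2026.

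\bibitem{Morak19}
M.~Morak.
Epistemic logic programs: A different world view.
In \emph{Proc.\ ICLP}, pages 52--64, 2019.

\bibitem{ShenE16}
Y.~Shen and T.~Eiter.
Evaluating epistemic negation in answer set programming.
\emph{Artif.\ Intell.}, 237:115--135, 2016.

\bibitem{TW68}
J.~W. Thatcher and J.~B. Wright.
Generalized finite automata theory with an application to a decision problem of
second-order logic.
\emph{Math.\ Syst.\ Theory}, 2(1):57--81, 1968.

\bibitem{Yannakakis81}
M.~Yannakakis.
Algorithms for acyclic database schemes.
In \emph{Proc.\ VLDB}, pages 82--94, 1981.

\end{thebibliography}
\end{document}
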